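\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

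\title[Self-similar measures with common fixed points]
{Fluctuations and multifractal spectrum of self-similar measures
with common fixed point structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a self-similar iterated function system on the line in which several
maps may have the same fixed point. B\'ar\'any and Verma computed the dimension
$s$ of its self-similar measures $\mu$ outside a set of parameters of
co-dimension one. Outside a set of the same co-dimension we prove two stronger
statements. If $s<1$, then the dyadic entropy of $\mu$ is $sn+O(1)$, and
$\log\mu(B(x,2^{-n}))+sn$ obeys a central limit theorem and a law of the
iterated logarithm with an explicit variance. If the attractor has dimension
less than one, then the $L^q$-spectrum is given by an explicit formula for every
real $q$, and the multifractal formalism holds in the whole interior of the
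spectrum. The ranges and the co-dimension are optimal. The first statement does
not follow from the recent solution of the exact overlaps conjecture: it fails
for Baire typical contraction ratios, for which the dimension formula holds.
\end{abstract}

\maketitle

\section{Introduction and Statements}

A finite family $\{f_e(x)=\lambda_ex+c_e\}_{e\in\Lambda}$ with $0<\lambda_e<1$
is a \texttt{self-similar iterated function system (IFS)} on the line. Let
$\bp=(p_e)_{e\in\Lambda}$ be a probability vector, always with positive entries.
By Hutchinson \cite{Hut}, exactly one non-empty compact set $A$ and exactly one
Borel probability measure $\mu$ satisfy
$$A=\bigcup_{e\in\Lambda}f_e(A),\qquad \mu=\sum_{e\in\Lambda}p_e\,f_e\mu .$$
They are the \texttt{attractor} and the \texttt{self-similar measure}. Feng and
Hu \cite{FH} showed that the \texttt{local dimension}
$d_\mu(x)=\lim_{r\to0}\log\mu(B(x,r))/\log r$ exists and equals $\dim_H\mu$ at
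$\mu$-almost every point. Throughout, $\log$ is the logarithm to base $2$.

This leaves two questions. How large is the error in
$\log\mu(B(x,r))\approx\dim_H\mu\cdot\log r$ at a typical point, and what
happens at the other points? The second question concerns the \texttt{level
sets} and the \texttt{$L^q$-spectrum}
$$K_\mu(\alpha)=\{x\in A:d_\mu(x)=\alpha\},\qquad
\tau_\mu(q)=\lim_{r\to0}\frac{\log\sup\sum_j\mu(B(x_j,r))^q}{\log r},$$
where the supremum runs over disjoint families of balls centred in $A$. For
systems without overlaps the answers are classical. See Przytycki, Urba\'nski
and Zdunik \cite{PUZ} for the first question, and Cawley and Mauldin \cite{CM}
for the second.

With overlaps, Hochman \cite{Hoc} found $\dim_H\mu$ under exponential
separation. Under the same hypothesis Shmerkin \cite{Shm} found $\tau_\mu(q)$
for $q\geq1$, and Barral and Feng \cite{BF} treated $0\le q\le1$ and the
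multifractal formalism for positive $q$. Under the transversality condition,
B\'ar\'any, Simon and \'Spiewak \cite{BSS} obtained the whole multifractal
spectrum for almost every parameter. For the dimension itself, no hypothesis is
needed any longer.

\begin{theorem}[Kittle and Kogler \cite{KK}; OpenAI \cite{OA}]\label{thm:KK}
Every self-similar measure on the line has dimension $\min\{1,h_{RW}/\chi\}$,
where $h_{RW}$ is the entropy rate of a random product of the maps and
$\chi=-\sum_ep_e\log\lambda_e$.
\end{theorem}

We study the systems with \texttt{common fixed point structure}
\begin{equation}\label{eq:IFS}
f_{i,j}(x)=\lambda_{i,j}x+t_i(1-\lambda_{i,j}),\qquad
(i,j)\in\Lambda=\{(i,j):1\le i\le N,\ 1\le j\le n_i\}.
\end{equation}
Here $N\geq2$, the entries of $t=(t_i)\in\R^N$ are distinct, and
$\lambda=(\lambda_{i,j})\in(0,1)^L$ with $L=\#\Lambda$. We number the fixed
points so that $n_1=\max_in_i$. If $n_1\geq2$, then some maps commute, so both
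exponential separation and transversality fail.

Call $i$ the \texttt{class} of the letter $(i,j)$. A \texttt{block} of a word is
a maximal run of letters of one class. For a sequence of independent letters with
law $\bp$, let $\Phi(\bp)$ be the expected logarithm of the proportion of the
first block that is occupied by copies of the first letter. Define $s=s(\bp)$ and
$s_0$ by
$$s=\frac{-\sum_ep_e\log p_e+\Phi(\bp)}{-\sum_ep_e\log\lambda_e},\qquad
\sum_{i=1}^N\prod_{j=1}^{n_i}\bigl(1-\lambda_{i,j}^{s_0}\bigr)=N-1 .$$
Extending the work of B\'ar\'any and Szv\'ak \cite{BS}, B\'ar\'any and Verma
proved the following.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{BV}}]\label{thm:BV}
For $\lambda$ outside a set of Hausdorff dimension at most $L-1$, and then for
$t$ outside a set of Hausdorff dimension at most $N-1$, we have
$\dim_H\mu=\min\{1,s(\bp)\}$ for every $\bp$, and $\dim_HA=\min\{1,s_0\}$.
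\end{theorem}

Theorem~\ref{thm:KK} and the entropy computation in \cite[Section 5]{BV} now give
the formula for $\dim_H\mu$ whenever all exact overlaps come from commutation.
We strengthen the conclusion, by answering both questions above. Our hypothesis
is an explicit \texttt{Diophantine} condition on $(\lambda,t)$, stated in
Definition~\ref{def:dio}. It is typical in the sense of Theorem~\ref{thm:BV}, and
also for each fixed $t$.

\begin{proposition}\label{prop:typical}
\begin{enumerate}
\item[(a)] For every $t$ with distinct entries, the set of $\lambda$ for which
$(\lambda,t)$ is not Diophantine has Hausdorff dimension at most $L-1$.
\item[(b)] There is $\mathbf E\subset(0,1)^L$ with $\dim_H\mathbf E\le L-1$ such
that, for each $\lambda\notin\mathbf E$, the set $\mathbf F$ of $t$ for which
$(\lambda,t)$ is not Diophantine has $\dim_H\mathbf F\le N-1$.
\end{enumerate}
\end{proposition}

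Two words have the same \texttt{block structure} if they differ by permutations
inside blocks. Write $[w]$ for the block structure of $w$, and $\cM$ for the
monoid of block structures of finite words. The map $f_w$ and its ratio
$\lambda_w$ depend only on $g=[w]$, and are also written $f_g,\lambda_g$. The
\texttt{weight} of $g$ is $p(g)=\sum_{[w]=g}p_w$, where $p_w$ is the product of
the probabilities of the letters of $w$. Let $\cR\subset\cM$ consist of the
structures formed by one block of class $1$ followed by a non-empty word with no
letter of class $1$. Define $\varsigma\geq0$ by
$$\varsigma^2=\frac{\sum_{g\in\cR}p(g)\bigl(\log p(g)-s\log\lambda_g\bigr)^2}
{-\sum_{g\in\cR}p(g)\log\lambda_g}.$$
Let $\cD_n$ be the partition of $\R$ into dyadic intervals of length $2^{-n}$.
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(\lambda,t)$ be Diophantine. For every $\bp$ with $s=s(\bp)<1$:
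\begin{enumerate}
\item[(i)] the entropy of $\mu$ satisfies $H(\mu,\cD_n)=sn+O(1)$;
\item[(ii)] if $x$ has law $\mu$, then $(\log\mu(B(x,2^{-n}))+sn)/\sqrt n$
converges in law to a centred Gaussian of variance $\varsigma^2$;
\item[(iii)] for $\mu$-almost every $x$, the sequence
$$\frac{\log\mu(B(x,2^{-n}))+sn}{\sqrt{2n\ln\ln n}}$$
has upper limit $\varsigma$ and lower limit $-\varsigma$.
\end{enumerate}
If $n_1\geq2$, then $\varsigma>0$ for every such $\bp$.
\end{theorem}

For the second question, put $\N=\{0,1,2,\dots\}$ and
$$G_i(q,\tau)=\sum_{\mathbf k\in\N^{n_i}}
\Biggl(\frac{(k_1+\dots+k_{n_i})!}{k_1!\cdots k_{n_i}!}
\prod_{j}p_{i,j}^{k_j}\Biggr)^{q}\prod_j\lambda_{i,j}^{-k_j\tau}\in(1,\infty].$$
With the convention $1/\infty=0$, define
\begin{equation}\label{eq:T}
T(q)=\sup\Bigl\{\tau\in\R:\sum_{i=1}^N\frac1{G_i(q,\tau)}>N-1\Bigr\}.
\end{equation}
This is a finite concave function with $T(0)=-s_0$ and $T(1)=0$. Let
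$\alpha_-\le\alpha_+$ be its limiting slopes at $+\infty$ and $-\infty$, and let
$T^*(\alpha)=\inf_{q\in\R}(\alpha q-T(q))$.

\begin{theorem}\label{thm:multi}
Let $(\lambda,t)$ be Diophantine, $n_1\geq2$ and $s_0<1$. For every $\bp$ we have
$\tau_\mu(q)=T(q)$ for all $q\in\R$. Moreover $\alpha_-<\alpha_+$,
$$\dim_HK_\mu(\alpha)=\dim_PK_\mu(\alpha)=T^*(\alpha)
\qquad\text{for all }\alpha\in(\alpha_-,\alpha_+),$$
and $K_\mu(\alpha)$ is empty for $\alpha\notin[\alpha_-,\alpha_+]$.
\end{theorem}

Here $\dim_P$ is the packing dimension. In the stated ranges, the two formulas of
Theorem~\ref{thm:BV} are the leading term in Theorem~\ref{thm:main} and the case
$q=0$ of Theorem~\ref{thm:multi}.

\section{Applications and discussion}

\subsection{Gauge functions}
In the setting of Theorem~\ref{thm:main}, let $\psi_c$ be a gauge function with
$\log\psi_c(2^{-n})=-sn+c\sqrt{2n\ln\ln n}$ for large $n$. By (iii) and the
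density theorem for Hausdorff measures, $\mu\ll\mathcal H^{\psi_c}$ if
$c>\varsigma$, and $\mu\perp\mathcal H^{\psi_c}$ if $c<\varsigma$. In particular,
when a fixed point is shared, $\mu\perp\mathcal H^s$ for every $\bp$ with $s<1$.

\subsection{A phase transition}
Without overlaps the $L^q$-spectrum is analytic. Shared fixed points can destroy
this for all weights at once. Define $\alpha_i>0$ by
$\sum_jp_{i,j}\lambda_{i,j}^{-\alpha_i}=1$, and put $\alpha_*=\min_i\alpha_i$.

\begin{proposition}
If $n_i\geq2$ for every $i$, then $T(q)=\alpha_*q$ for all large $q$. Since
$T(1)=0$, the function $T$ is not analytic on $(1,\infty)$.
\end{proposition}

\begin{proof}
Let $m_i(\mathbf k)$ be the multinomial probabilities with parameters
$p_{i,j}\lambda_{i,j}^{-\alpha_i}$. Then
$$G_i(q,\tau)=\sum_{\mathbf k}m_i(\mathbf k)^q
\prod_j\lambda_{i,j}^{k_j(q\alpha_i-\tau)}.$$
The largest $m_i(\mathbf k)$ with $\sum_jk_j=k$ lies between $(k+1)^{-n_i}$ and
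$O(k^{-1/2})$. The lower bound gives $G_i=\infty$ for $\tau>q\alpha_i$, so
$T(q)\le\alpha_*q$. The upper bound gives
$\sum_{\mathbf k}m_i(\mathbf k)^4<\infty$. Also $m_i(\mathbf k)<1$ for
$\mathbf k\neq0$. Hence $G_i(q,\alpha_*q)\le\sum_{\mathbf k}m_i(\mathbf k)^q\to1$
as $q\to\infty$, and $T(q)\geq\alpha_*q$ for large $q$.
\end{proof}

\subsection{Sharpness}
Suppose $n_1\geq2$, and write $\la=(1,1)$, $\la'=(1,2)$, $\lb=(2,1)$. The next
proposition shows that no error term at all can be added to the dimension formula
if one assumes only that there are no further exact overlaps.

\begin{proposition}\label{prop:sharp}
Fix $t$, $\bp$ and a positive sequence $\psi(n)=o(n)$. For a residual set of
$\lambda$ in the open set $\{s<1\}$, we have $\dim_H\mu=s$, and yet
$$\limsup_{n\to\infty}\
\mu\bigl\{x:\log\mu(B(x,2^{-n}))+sn\geq\psi(n)\bigr\}=1 .$$
\end{proposition}

\begin{proof}
The hypersurfaces $\lambda_\la^k=\lambda_{\la'}^l$ are dense. On such a
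hypersurface, the distinct elements $[\la^k\lb]$ and $[(\la')^l\lb]$ of $\cR$ give
the same map. Let $\bar p(g)$ be the total weight of the elements of $\cR$ with
the same map as $g$. In the notation of Section~\ref{sec:return},
$\mu\geq p(g_0)\bar p(g_1)\cdots\bar p(g_j)f_{\Gamma_j}\mu$. So the law of large
numbers and Lemma~\ref{lem:return}(b) give
$$\dim_H\mu\le\frac{\sum_\cR p(g)\log\bar p(g)}{\sum_\cR p(g)\log\lambda_g}<s .$$
Thus, for every $k$ and all large $n$, the inequality
$\log\mu(B(x,2^{-n-1}))+sn\geq\psi(n)+1$ holds with probability at least $1-1/k$.
The natural projection depends continuously on $\lambda$ in the uniform norm. So
the inequality in the statement holds with probability at least $1-1/k$, for this
$n$, at all nearby parameters. Baire's theorem gives the upper limit.

Finally, the $\lambda$ whose entries are algebraically independent over
$\mathbb Q(t)$ form a residual set. By \eqref{eq:Q} below, their only exact
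overlaps come from commutation. So $\dim_H\mu=s$ by Theorem~\ref{thm:KK}.
\end{proof}

With $\psi(n)=n^{2/3}$, parts (ii) and (iii) of Theorem~\ref{thm:main} fail on
this residual set. Both theorems fail on the hypersurface
$\lambda_\la=\lambda_{\la'}$, so the bound $L-1$ cannot be lowered.

The ranges cannot be enlarged either. Every probability measure on a bounded
interval satisfies $\mu\{x:\mu(B(x,r))\le2^{-y}r\}=O(2^{-y})$, which excludes
(ii) when $s\geq1$. If $s_0>1$, then $\tau_\mu(0)\geq-1>T(0)$. The remaining case
$s_0=1$ is a hypersurface, and can be added to the exceptional set.

We do not describe the fluctuations for $s\geq1$ or the spectrum for $s_0>1$. At
$\alpha=\alpha_\pm$ we prove only the upper bound. We do not know whether
Theorem~\ref{thm:multi} holds whenever all exact overlaps come from commutation.

\subsection{Outline of the argument}
Both theorems follow from Theorem~\ref{thm:rare}: a typical point is very unlikely
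to lie close to a point whose coding begins with a different block structure.
For negative $q$, the competing coding is arbitrary, and may be much heavier than
the given one. Even a competitor with the same letters may be heavier, because
weights contain multinomial coefficients.

The difference of the points coded by two words is a polynomial $\Delta$ in the
ratios. In Section~\ref{sec:overlaps} we show that if a random pair of words codes
two very close points, then $\Delta$ has almost no entropy. This step follows the
strategy of Hochman \cite{Hoc}, and uses the inverse theorem of Shmerkin
\cite{Shm}. A fixed polynomial can be shared by many random words only if it has
few terms. But the Diophantine condition of Section~\ref{sec:dio} forbids a
polynomial with few terms, one of them of low degree, from being exponentially
small. Sections~\ref{sec:main} and~\ref{sec:multi} deduce the two theorems.

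\section{Preliminaries}

Implied constants may depend on $\lambda,t$ and on the probability weights.

\subsection{Symbolic space and block structure}
Let $\Sigma$ be the space of infinite sequences $\omega=\omega_1\omega_2\cdots$
over $\Lambda$, with shift $\sigma$ and natural projection
$\Pi\omega=\lim_kf_{\omega|_k}(0)$. Let $\nu_\bp$ be the Bernoulli measure, so
that $\mu=\Pi\nu_\bp$. For a word $w$, let $v(w)\in\N^\Lambda$ count its letters.
Take variables $z=(z_e)_{e\in\Lambda}$. If the letters of $w$ have classes
$i_1,\dots,i_n$, put
\begin{equation}\label{eq:Q}
Q_w(z)=t_{i_1}+\sum_{k=1}^{n-1}(t_{i_{k+1}}-t_{i_k})z^{v(w|_k)}-t_{i_n}z^{v(w)},
\qquad Q_\emptyset=0 .
\end{equation}
Then $f_w(0)=Q_w(\lambda)$ and $Q_{uw}=Q_u+z^{v(u)}Q_w$. For $k<n$, the terms of
degree at most $k$ record the classes of the first $k+1$ letters and the letter
counts of the blocks completed by time $k$. In particular, $[w]$ and
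$(Q_w,v(w))$ determine each other.

Let $\lambda_{\min}=\min_e\lambda_e$ and
$\cM_n=\{g\in\cM:\lambda_{\min}2^{-n}\le\lambda_g\le2^{-n}/\lambda_{\min}\}$.
Every sequence has at least one and at most $O(1)$ prefixes with structure in
$\cM_n$. Therefore
\begin{equation}\label{eq:decomp}
\mu\le\sum_{g\in\cM_n}p(g)f_g\mu\le O(1)\,\mu .
\end{equation}

\subsection{Return words}\label{sec:return}
An integer $k\geq0$ is a \texttt{cut} of $\omega$ if $\omega_{k+1}$ has class $1$,
and either $k=0$ or $\omega_k$ does not have class $1$. Let $g_0$ be the block
structure of the possibly empty word before the first cut. Let
$g_1,g_2,\ldots\in\cR$ be the structures of the words between successive cuts, and
put $\Gamma_j=g_0g_1\cdots g_j$. Cuts are block boundaries, so
$p(\Gamma_j)=p(g_0)\cdots p(g_j)$.

\begin{lemma}\label{lem:return}
Let $\omega$ have law $\nu_\bp$, and put $\rho=\sum_jp_{1,j}$.
\begin{enumerate}
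\item[(a)] The $g_j$ are independent, and their lengths have exponential tails.
For $j\geq1$, $g_j$ has law $(p(g))_{g\in\cR}$. Each possible value $\Gamma$ of
$\Gamma_j$ has probability $\rho\,p(\Gamma)$.
\item[(b)] We have $\sum_{g\in\cR}p(g)(\log p(g)-s\log\lambda_g)=0$. Almost surely
$\log p([\omega|_k])/\log\lambda_{\omega|_k}\to s$.
\item[(c)] If $n_1\geq2$, then $\log p(g)/\log\lambda_g$ is not constant on $\cR$.
\end{enumerate}
\end{lemma}

\begin{proof}
After each cut, the sequence has law $\nu_\bp$ conditioned to begin with class
$1$. This gives (a).

Let $\varphi(\omega)$ be the logarithm of the proportion of $\omega_1$ in the
first block, so that $\Phi(\bp)=\E\varphi$. The logarithm of the multinomial
coefficient of a block is the sum of $-\varphi$ over the shifts of $\omega$ that
start in the block. Hence
$$\log p(\Gamma_j)=\sum_{k<|\Gamma_j|}
\bigl(\log p_{\omega_{k+1}}-\varphi(\sigma^k\omega)\bigr).$$
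The ergodic theorem gives $\log p(\Gamma_j)/\log\lambda_{\Gamma_j}\to s$. Now (b)
follows from the law of large numbers, since $|g_j|=o(j)$ almost surely.

For (c), the products $[\la\la'\lb][\la\lb]$ and $[\la\la\lb][\la'\lb]$ have the
same ratio, and their weights differ by a factor of $2$.
\end{proof}

\begin{lemma}\label{lem:T}
The function $T$ is finite and concave, and
$$T(q)=\sup\Bigl\{\tau:\sum_{g\in\cM}p(g)^q\lambda_g^{-\tau}<\infty\Bigr\}
=\sup\Bigl\{\tau:\sum_{g\in\cR}p(g)^q\lambda_g^{-\tau}<1\Bigr\}.$$
In particular, $\sum_{g\in\cM_n}p(g)^q\le2^{-T(q)n+o(n)}$ and
$\#\cM_n\le2^{s_0n+o(n)}$.
\end{lemma}

\begin{proof}
Put $x_i=1-1/G_i$. The sum over single blocks of class $i$ is
$G_i-1=x_i+x_i^2+\cdots$. So the sum over $\cM$ equals
$\sum_{k\geq0}(x_1+\dots+x_N)^k$, which proves the first equality. Concavity
follows from H\"older's inequality, and finiteness from
$(\min_ep_e)^{|g|}\le p(g)\le1$.

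The set $\cR$ freely generates a submonoid on which $p$ is multiplicative. The
injection $g\mapsto[\la]g[\lb]$ maps $\cM$ into this submonoid, and changes the
weight by a factor between $p_\la p_\lb$ and $(|g|+2)^2$. This proves the second
equality.
\end{proof}

\subsection{Entropy and the inverse theorem}
We write $H$ for entropy, $\MI$ for mutual information, and $\cD_n(X)$ for the
interval of $\cD_n$ containing $X$. If $\Prob$ has relative entropy $d$ with
respect to $\Prob'$, then every event $\mathcal E$ satisfies
\begin{equation}\label{eq:KL}
\Prob(\mathcal E)\log\bigl(1/\Prob'(\mathcal E)\bigr)\le d+1 .
\end{equation}
We use the following part of the case $q=2$ of Shmerkin's inverse theorem.

\begin{theorem}[{\cite[Theorem 2.1]{Shm}}]\label{thm:inverse}
Given $\eps>0$ and $D_0$, there are $D\geq D_0$ and $\eta_0>0$ such that the
following holds for large $\ell$ and $m=\ell D$. Let $\theta,\zeta$ be
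probability measures on $2^{-m}\mathbb Z\cap[0,1)$ with
$\|\theta*\zeta\|_2\geq2^{-\eta_0m}\|\zeta\|_2$. Then some translate of
$\supp\zeta$ by a multiple of $2^{-m}$, taken modulo $1$, contains a non-empty set
$B$ with the following property. For at least $(-2\log\|\theta\|_2-\eps m)/D$
values of $i<\ell$, every interval of $\cD_{iD}$ meeting $B$ contains at least
$2^{(1-\eps)D}$ intervals of $\cD_{(i+1)D}$ meeting $B$.
\end{theorem}

We need a version for variables that are only nearly independent. A real random
variable $V$ is \texttt{$(\beta,\gamma,D,\ell)$-porous} if, for each $i<\ell$, one
can mark at most $2^{\beta D}$ intervals of $\cD_{(i+1)D}$ inside each interval of
$\cD_{iD}$, in such a way that the expected number of $i<\ell$ with
$\cD_{(i+1)D}(V)$ unmarked is at most $\gamma^2\ell$. Write
$V_m=2^{-m}\lfloor2^mV\rfloor$.

\begin{lemma}\label{lem:inverse}
Given $\beta,\gamma\in(0,1)$ and $D_0$, there are $D\geq D_0$ and $\eta>0$ such
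that the following holds for large $\ell$ and $m=\ell D$. Let $U,V$ be bounded
real random variables, and put $Z=(\lfloor U\rfloor,\lfloor V\rfloor)$. If $V$ is
$(\beta,\gamma,D,\ell)$-porous and
$$\MI(U_m;V_m\mid Z)+\MI(U_m;U_m+V_m\mid Z)\le\eta m,$$
then $H(U_m\mid Z)\le8\gamma m$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:inverse} with $\eps<\min\{\gamma,1-\beta\}$, increasing
$D_0$ so that $4\cdot2^{\beta D}<2^{(1-\eps)D}$. Put
$\delta=\min\{\eta_0,\gamma\}/4$ and $\eta=\delta^2$. Suppose that
$H(U_m\mid Z)>8\gamma m$.

For a discrete variable $X$, let $K(X)$ be minus the logarithm of the conditional
probability of its value given $Z$. Define $K(X\mid U_m)$ likewise, given $Z$ and
$U_m$. Put
$$i_1=K(V_m)-K(V_m\mid U_m),\qquad i_2=K(U_m+V_m)-K(V_m\mid U_m).$$
Their means are the two mutual informations in the statement. Their negative
parts have means at most $2$, since $\E2^{-i_1},\E2^{-i_2}\le1$. So
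$|i_1|+|i_2|\le\delta m$ with probability at least $1-2\delta$.

Given $Z$, each of $U_m,V_m$ takes at most $2^m$ values. Hence
$\E(K(U_m)-m)_+\le2$, which gives $\Prob(K(U_m)\geq4\gamma m)\geq3\gamma$. Also
$\Prob(K(V_m)>2m)\le2^{-m}$. By porosity, $V$ has at most $\gamma\ell$ unmarked
levels with probability at least $1-\gamma$.

We can therefore fix a value of $Z$ and an integer $k$ such that, with
conditional probability at least $2^{-\delta m}$,
$$|i_1|+|i_2|\le\delta m,\qquad K(U_m)\geq4\gamma m,\qquad k\le K(V_m)<k+1,$$
and $V$ has at most $\gamma\ell$ unmarked levels. Let $\theta,\zeta$ be the
conditional laws of $U_m,V_m$, restricted to the values taken on this event.
Subtracting integers, we may regard them as measures on $[0,1)$.

On the event, $K(U_m+V_m)\le k+1+\delta m$, so the sum takes at most
$2^{k+1+\delta m}$ values. Since $i_1\le\delta m$, the measure $\theta*\zeta$
gives these values mass at least $2^{-2\delta m}$. By the Cauchy--Schwarz
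inequality,
$$\|\theta*\zeta\|_2^2\geq2^{-k-1-5\delta m}\geq2^{-6\delta m}\|\zeta\|_2^2 .$$
This remains true after normalising both measures. The normalised $\theta$ has
$\|\theta\|_2^2\le2^{-3\gamma m}$. Theorem~\ref{thm:inverse} gives a set $B$ with
at least $2\gamma\ell$ levels of large branching.

Undo the translation, so that $B\subset\supp\zeta$ and the dyadic grid is
translated instead. Choose nested intervals of this grid that meet $B$. An
interval of level $iD$ meets at most two intervals of $\cD_{iD}$. So at most
$4\cdot2^{\beta D}$ of its subintervals of level $(i+1)D$ meet a marked interval
of that level. At each level of large branching we can choose a subinterval that
meets none. We arrive at a point of $\supp\zeta$ with at least $2\gamma\ell$
unmarked levels, a contradiction.
\end{proof}

\section{A Diophantine condition for common fixed point systems}\label{sec:dio}

A \texttt{chain} is a finite set $v_1<\dots<v_k$ in $\N^\Lambda$, totally ordered
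coordinatewise. Its \texttt{complexity} is $\sum_j\log(2+|v_j-v_{j-1}|)$, where
$v_0=0$ and $|\cdot|$ is the $\ell^1$ norm. A chain of complexity at most $x$ has
at most $x$ elements, each of norm at most $2^x$. There are $2^{O(x)}$ such
chains, because $\sum_v(2+|v|)^{-\kappa}<1/2$ for large $\kappa$.

For a finite set $\cC\subset\R$, let $\cP_x(\cC)$ be the set of sums of at most
four polynomials, each having coefficients in $\cC\cup\{0\}$ and exponents in a
chain of complexity at most $x$. Then $\#\cP_x(\cC)=2^{O(x)}$. For $P\neq0$, let
$\|P\|_\lambda$ be the largest value $\lambda^v$ of a monomial occurring in $P$.
Put $t_0=0$ and $\cC_t=\{t_i-t_j:0\le i,j\le N\}$.

\begin{definition}\label{def:dio}
The vector $\lambda$ is \texttt{$\cC$-Diophantine} if there is $K$ such that
$$|P(\lambda)|\geq2^{-Kx}\|P\|_\lambda\qquad
\text{for all integers $x\geq1$ and all non-zero }P\in\cP_x(\cC).$$
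The pair $(\lambda,t)$ is \texttt{Diophantine} if the entries of $t$ are distinct
and $\lambda$ is $\cC_t$-Diophantine.
\end{definition}

We shall use two bounds on complexity. For $z^vQ_w$ it is
$O(|w|+\log(2+|v|))$. For a chain with $k$ elements of norm at most $n$, it is at
most $k\log(2+n/k)$, by concavity.

Suppose that $(\lambda,t)$ is Diophantine. Testing $(t_1-t_2)(z^v-z^{v'})$ shows
that the entries of $\lambda$ are multiplicatively independent. Testing $Q_u-Q_w$
then shows that words of length $n$ with the same ratio and different block
structures satisfy $|f_u(0)-f_w(0)|\geq2^{-O(n)}$. This is the separation
condition of \cite{BV}. By \cite[Theorems 3.5 and 5.1]{BV}, it implies
\begin{equation}\label{eq:dim}
\dim_H\mu=\min\{1,s(\bp)\}.
\end{equation}

\subsection{A technical lemma}
Our polynomials do not form a compact family after normalisation, because the
four chains may start far apart. Kamalutdinov and Tetenov \cite{KT} observed that
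distant exponents produce transversality, and \cite{BV} uses this for two chains.
We treat several chains with a Wronskian, a classical tool for counting zeros of
exponential sums \cite{VP}.

\begin{lemma}\label{lem:wronsk}
Let $\mathbf K\subset(0,1)^L$ be compact and $\cC$ finite. There is $J$ such that
every non-zero $P\in\bigcup_x\cP_x(\cC)$ and every $\lambda\in\mathbf K$ satisfy
$$\max_{|\iota|\le J}|\partial^\iota P(\lambda)|
\geq(2+\deg P)^{-J}\|P\|_\lambda .$$
\end{lemma}

\begin{proof}
Suppose that $P_j$ and $\lambda_j$ violate this with $J=j$. We pass to
subsequences freely, and assume $\lambda_j\to\lambda$. Partition the exponents
occurring in $P_j$ into at most four chains. We may assume that the difference of
the least elements of any two chains is either constant or tends to infinity.
Group together the chains with constant differences. This gives
$$P_j=\sum_{i=1}^kz^{u_{ij}}R_{ij},\qquad
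|u_{ij}-u_{i'j}|\to\infty\quad(i\neq i'),$$
where $u_{ij}$ is the least element of a chain in the $i$th group. We can arrange
that $\|P_j\|_{\lambda_j}=\lambda_j^{u_{1j}}$.

The Laurent polynomials $R_{ij}$ have exponents bounded below, coefficients in a
fixed finite set, and non-zero constant terms. So we may assume that they converge
locally uniformly on $\{0<|z_e|<1\}$ to holomorphic functions $R_i\not\equiv0$.

We may also assume that the directions of the vectors $u_{ij}-u_{i'j}$ converge.
For a generic $b\in\R^L$, the numbers $\kappa_{ij}=\langle u_{ij},b\rangle$ then
satisfy $|\kappa_{ij}-\kappa_{i'j}|\to\infty$. Moreover none of the functions
$r_i(y)=R_i(\lambda e^{yb})$ vanishes identically near $y=0$, where products and
exponentials are taken coordinatewise. Put
$$r_{ij}(y)=R_{ij}(\lambda_je^{yb}),\qquad
F_{ij}(y)=\lambda_j^{u_{ij}}e^{\kappa_{ij}y}r_{ij}(y).$$
By the Vandermonde identity, the Wronskian of $F_{1j},\dots,F_{kj}$ equals
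$$w_j(y)\prod_i\lambda_j^{u_{ij}}e^{\kappa_{ij}y}
\prod_{i<i'}(\kappa_{i'j}-\kappa_{ij}),$$
where
$$w_j(y)=\prod_{i<i'}\Bigl(1+\frac{\partial_{y_{i'}}-\partial_{y_i}}
{\kappa_{i'j}-\kappa_{ij}}\Bigr)\prod_ir_{ij}(y_i)\Big|_{y_1=\dots=y_k=y}.$$
Thus $w_j\to\prod_ir_i\not\equiv0$ uniformly in a complex neighbourhood of $0$.
For some fixed $l$, the derivative $w_j^{(l)}(0)$ has a non-zero limit.

On the other hand, the Wronskian does not change if $F_{1j}$ is replaced by
$\sum_iF_{ij}(y)=P_j(\lambda_je^{yb})$. Expand this determinant, solve for $w_j$,
and differentiate $l$ times. For a constant $C$ independent of $j$, we get
$$|w_j^{(l)}(0)|\le(2+\deg P_j)^C\lambda_j^{-u_{1j}}
\max_{|\iota|\le l+k}|\partial^\iota P_j(\lambda_j)|\le(2+\deg P_j)^{C-j}.$$
The right side tends to zero, a contradiction.
\end{proof}

\subsection{The exceptional sets}
We use a theorem of Wongkew \cite{Won}. If $V$ is the zero set of a non-zero real
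polynomial of degree at most $d$ in $L$ variables and $0<r<1$, then the
$r$-neighbourhood of $V\cap[0,1]^L$ has volume $O_L(d^Lr)$.

\begin{proof}[Proof of Proposition~\ref{prop:typical}]
We prove (a) for an arbitrary finite set $\cC$ in place of $\cC_t$. It suffices to
work in a compact $\mathbf K\subset(0,1)^L$. Let $J$ be given by
Lemma~\ref{lem:wronsk}, fix $k\geq2J+3$, and put $r=2^{-kx}$. If
$\lambda\in\mathbf K$ is not $\cC$-Diophantine, then for infinitely many $x$ there
is $P\in\cP_x(\cC)$ with
$$|P(\lambda)|<r^{J+1}\lambda^v,\qquad\text{where }\lambda^v=\|P\|_\lambda .$$

We claim that, for large $x$, a closed cube of side $r$ containing $\lambda$ meets
the hypersurface $P^2=r^{2J+2}z^{2v}$. Otherwise $|P|<r^{J+1}z^v$ throughout the
cube. Each monomial of $P$ varies by a bounded factor on the cube, since
$r\deg P\le1$. Hence the derivatives of $P$ of order $J+1$ are
$O(x2^{(J+1)x}\lambda^v)$ there. So the Taylor polynomial of $P$ of degree $J$ at
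$\lambda$ is $O(x2^{(J+1)x}r^{J+1}\lambda^v)$ on the cube. By the equivalence of
norms on polynomials of degree at most $J$,
$$\max_{|\iota|\le J}|\partial^\iota P(\lambda)|=O(x2^{(J+1)x}r\lambda^v).$$
This contradicts Lemma~\ref{lem:wronsk}, and proves the claim.

There are $2^{O(x)}$ such hypersurfaces, each of degree at most $2^{x+1}$. By
Wongkew's theorem, they meet at most $2^{\kappa x}r^{1-L}$ cubes of the grid of
side $r$ in $[0,1]^L$, with $\kappa$ independent of $k$. So the exceptional set
has dimension at most $L-1+\kappa/k$. Letting $k\to\infty$ proves (a).

For (b), let $\mathbf E$ be the set of $\lambda$ that are not
$\{\pm1\}$-Diophantine. Fix $\lambda\notin\mathbf E$, with constant $K$. Every
non-zero $P\in\cP_x(\cC_t)$ can be written as $\sum_it_iP_i$ with
$P_i\in\cP_x(\{\pm1\})$. Its largest monomial occurs in some $P_i$, so
$\max_i|P_i(\lambda)|\geq2^{-Kx}\|P\|_\lambda$. If
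$|P(\lambda)|<2^{-(K+k)x}\|P\|_\lambda$, then $t$ is within $2^{-kx}$ of the
hyperplane orthogonal to $(P_i(\lambda))_i$. There are $2^{O(x)}$ such
hyperplanes. Hence $\dim_H\mathbf F\le N-1+O(1/k)$ for every $k$.
\end{proof}

\section{Overlaps between different block structures}\label{sec:overlaps}

From now on $(\lambda,t)$ is Diophantine.

\subsection{Close codings have an almost deterministic difference}
For $\omega\in\Sigma$ and $a\in\N$, let $k_a$ be the least $k$ with
$\lambda_{\omega|_k}\le2^{-a}$. Let $\omega_{a,b}$ be the word formed by the
letters in positions $k_a+1,\dots,k_b$, so that $[\omega_{a,b}]\in\cM_{b-a}$. Put
$$v_a=v(\omega_{0,a}),\qquad \xi_{a,b}=(v_a,[\omega_{a,b}]),\qquad
X_a=\lambda^{v_a}\,\Pi\sigma^{k_a}\omega .$$
Then $X_a=O(2^{-a})$, and $\xi_{a,b}$ determines $X_a$ up to $O(2^{-b})$. For
$a\le b\le c\le n$, the pair $(\xi_{a,b},\xi_{b,c})$ determines $\xi_{a,c}$.
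Conversely, it is determined by $\xi_{a,c}$ and $v_b$, and $v_b$ takes $n^{O(1)}$
values. We use these facts without comment.

Primes denote the same objects for a second sequence $\omega'$. Put
$$\Xi_{a,b}=(\xi_{a,b},\xi'_{a,b}),\qquad Y_a=X'_a-X_a,\qquad
\Delta_{a,b}=z^{v'_a}Q_{\omega'_{a,b}}-z^{v_a}Q_{\omega_{a,b}} .$$
Then $\Delta_{a,c}=\Delta_{a,b}+\Delta_{b,c}$ and
$Y_a=\Delta_{a,b}(\lambda)+Y_b$. Below, all terms $o(n)$ are uniform in the scales
$a,b\in[0,n]$.

\begin{proposition}\label{prop:rigid}
Let $\vartheta\geq0$ and $0<\beta<1$. For each $n$ in an infinite set, let
$(\omega,\omega')$ be a random pair with $|\Pi\omega-\Pi\omega'|=O(2^{-n})$.
Assume:
\begin{enumerate}
\item[(H1)] $\MI(\xi_{0,a};\xi_{a,n})=o(n)$.
\item[(H2)] $H(\xi'_{0,n}\mid\xi_{0,n})\geq\vartheta n-o(n)$.
\item[(H3)] For every small $\eps>0$ and all large $D$, there is
$\cT\subset\cM_D$ with $\#\cT\le2^{\beta D}$ and the following two properties.
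Each interval of length $2^{-D}$ contains $f_g(0)$ for at most
$2^{(\vartheta+\eps)D}$ elements $g\in\cT$. Whenever $a+\ell D\le n$, the expected
number of $i<\ell$ with $[\omega'_{a+iD,a+(i+1)D}]\notin\cT$ is at most
$\eps\ell+o(n)$.
\end{enumerate}
Then $H(\Delta_{0,n})=o(n)$.
\end{proposition}

\begin{proof}
Since $Y_0=O(2^{-n})$, we have
\begin{equation}\label{eq:past}
Y_a=-\Delta_{0,a}(\lambda)+O(2^{-n}).
\end{equation}
So for $b\le n$, the polynomial $\Delta_{0,a}$ determines $\cD_b(Y_a)$ up to
$O(1)$ choices.

\smallskip
\emph{Step 1: the ambiguity of $\omega'$.}
Fix $\eps$, a large $D\geq1/\eps$, and $a,\ell$ with $a+\ell D\le n$. Put
$$h_i=[\omega'_{a+(i-1)D,a+iD}],\qquad\cF_i=(v'_a,h_1,\dots,h_i),\qquad
C_i=\cD_{a+iD}(X'_a),$$
and let $u_i=H(\cF_i\mid C_i)$ and $J_i=\MI(\cF_i;C_{i+1}\mid C_i)$. By the chain
rule,
$$u_{i+1}=u_i-J_i+H(h_{i+1}\mid\cF_i,C_{i+1}).$$
The pair $(\cF_i,C_{i+1})$ determines $f_{h_{i+1}}(0)$ up to $O(2^{-D})$. So the
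last entropy is at most $(\vartheta+\eps)D+O(1)+O(D)\Prob(h_{i+1}\notin\cT)$. As
$u_0=O(\log n)$, summing and using (H3) gives
\begin{equation}\label{eq:budget}
u_\ell+\sum_{i<\ell}J_i\le(\vartheta+O(\eps))\ell D+o(n).
\end{equation}
Take $\ell=\lfloor(b-a)/D\rfloor$. Since $\eps$ is arbitrary, we obtain
\begin{equation}\label{eq:amb}
H(\xi'_{a,b}\mid\cD_b(X'_a))\le\vartheta(b-a)+o(n).
\end{equation}

\smallskip
\emph{Step 2: approximate independence.}
The pair $(\xi_{a,b},\cD_b(Y_a))$ determines $\cD_b(X'_a)$ up to $O(1)$ choices.
By \eqref{eq:past} and \eqref{eq:amb}, up to errors $o(n)$,
\begin{align*}
H(\Xi_{a,b}\mid\Xi_{0,a})&\le H(\Xi_{a,b}\mid\cD_b(Y_a))\\
&\le H(\xi_{a,b})+H(\xi'_{a,b}\mid\cD_b(X'_a))
\le H(\xi_{a,b})+\vartheta(b-a).
\end{align*}
Add these inequalities for the intervals $[0,a]$, $[a,b]$ and $[b,n]$. The left
sides add up to $H(\Xi_{0,n})+o(n)$. By (H1), the right sides add up to
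$H(\xi_{0,n})+\vartheta n+o(n)$. By (H2), all the inequalities are therefore
equalities up to $o(n)$.

Equality in the first one gives
\begin{equation}\label{eq:markov}
\MI(\Xi_{a,b};\Xi_{0,a}\mid\cD_b(Y_a))=o(n).
\end{equation}
Next, $H(\Xi_{b,n}\mid\Xi_{0,b})=H(\xi_{b,n})+\vartheta(n-b)+o(n)$, while
\eqref{eq:past} and \eqref{eq:amb} give
$H(\xi'_{b,n}\mid\xi_{b,n},\Xi_{0,b})\le\vartheta(n-b)+o(n)$. Subtracting, we get
\begin{equation}\label{eq:indep}
\MI(\Xi_{0,b};\xi_{b,n})=o(n).
\end{equation}
Finally, equality in \eqref{eq:amb} gives $u_\ell\geq\vartheta\ell D-o(n)$. By
\eqref{eq:budget},
\begin{equation}\label{eq:J}
\sum_{i<\ell}J_i\le O(\eps)\ell D+o(n).
\end{equation}

\smallskip
\emph{Step 3: porosity.}
Put $\beta'=(1+\beta)/2$. Mark a value of $C_{i+1}$ if its conditional probability
given $C_i$ is at least $2^{-\beta'D}$. When $h_{i+1}\in\cT$, the interval
$C_{i+1}$ belongs to a list of $O(2^{\beta D})$ intervals determined by $\cF_i$.
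If $C_{i+1}$ and $\cF_i$ were conditionally independent given $C_i$, then
$C_{i+1}$ would be unmarked and in the list with probability
$O(2^{(\beta-\beta')D})$. By \eqref{eq:KL}, the true probability is
$O((J_i+1)/D)$.

By \eqref{eq:J} and (H3), the expected number of unmarked levels is
$O(\eps)\ell+o(n)$. So for every $\gamma>0$ there is $D_0$ with the following
property. If $D\geq D_0$ is fixed, $\ell$ is comparable to $n$, $a+\ell D\le n$
and $n$ is large, then $2^aX'_a$ is $(\beta',\gamma,D,\ell)$-porous.

\smallskip
\emph{Step 4: the choice of scale.}
Suppose $b-a\le2d$ and $d\geq\log n$ is large. The difference of two possible
values of $\Delta_{a,b}$ belongs to $\cP_x(\cC_t)$ with $x=O(d)$. Each of its
monomials has value at least $\lambda_{\min}2^{-b}$. So there is an integer
$K_0\geq1$, depending only on $(\lambda,t)$, such that
\begin{equation}\label{eq:sep}
\text{distinct polynomials $\Delta_{a,b}$ give values
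$2^b\Delta_{a,b}(\lambda)$ more than $2^{-K_0d}$ apart.}
\end{equation}

Fix $\gamma\in(0,1)$. Take $D_0$ from Step 3, and then $D,\eta$ from
Lemma~\ref{lem:inverse} with $\beta'$ in place of $\beta$. Fix an integer
$M\geq(K_0+2)/\gamma$. The windows of generation $k$ are the intervals $[a,b]$
between consecutive points $\lfloor jnM^{-k}\rfloor$, $0\le j\le M^k$. It suffices
to prove the proposition along a further subsequence of any given subsequence. So
we may assume that all the limits
$$e_k=\lim_n\frac1n\sum_{[a,b]\text{ of generation }k}H(\Xi_{a,b})$$
exist. They are non-decreasing and bounded. Fix $k$ with
$e_{k+1}-e_k\le\gamma\eta/2$. Put $d=nM^{-k-1}$, and choose
$m=\ell D\in[K_0d,(K_0+1)d]$.

For a window $[a,b]$ of generation $k+1$, let $b^+$ be the right endpoint of its
parent. By the chain rule, the quantities $\MI(\Xi_{a,b};\Xi_{b,b^+})$ add up to
$(e_{k+1}-e_k)n+o(n)$. So all but a proportion $3\gamma$ of these windows satisfy
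\begin{equation}\label{eq:good}
b+m\le b^+,\qquad\MI(\Xi_{a,b};\Xi_{b,b^+})\le\eta d/2 .
\end{equation}

\smallskip
\emph{Step 5: conclusion.}
For a window satisfying \eqref{eq:good}, put
$$U=2^b\Delta_{a,b}(\lambda),\qquad V=2^bX'_b,\qquad
Z=(\lfloor U\rfloor,\lfloor V\rfloor).$$
Since $V=O(1)$ and $U=2^bY_a+O(1)$, the variables $Z$ and $\cD_b(Y_a)$ determine
each other up to $O(1)$ choices. Also $\Xi_{b,b^+}$ determines $V_m$ up to $O(1)$
choices, so $\MI(U_m;V_m\mid Z)\le\eta d/2+O(1)$.

We have $U+V=2^b(Y_a+X_b)$. Thus $(\Xi_{0,a},\xi_{b,n})$ determines $U_m+V_m$ up
to $O(1)$ choices. By \eqref{eq:markov} and \eqref{eq:indep},
$$\MI(U_m;U_m+V_m\mid Z)\le\MI(\Xi_{a,b};\Xi_{0,a}\mid\cD_b(Y_a))
+\MI(\Xi_{0,a},\Xi_{a,b};\xi_{b,n})+O(1)=o(n).$$
Step 3 and Lemma~\ref{lem:inverse} give $H(U_m\mid Z)\le8\gamma m$. By
\eqref{eq:sep}, $U_m$ determines $\Delta_{a,b}$. With \eqref{eq:past}, this yields
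$$H(\Delta_{a,b}\mid\Delta_{0,a})\le8\gamma(K_0+1)d+O(1).$$
For the other windows this entropy is $O(d)$. Summing over all windows gives
$H(\Delta_{0,n})\le O(\gamma)n$, and $\gamma$ is arbitrary.
\end{proof}

\subsection{Counting cylinders}
The first consequence is the asymptotically weak separation condition of Feng
\cite{Fen}. For exponentially separated systems, Barral and Feng \cite{BF} derived
it from Shmerkin's work.

\begin{proposition}\label{prop:AWSC}
If $s_0<1$, then each interval of length $2^{-n}$ contains $f_g(0)$ for at most
$2^{o(n)}$ elements $g\in\cM_n$.
\end{proposition}

\begin{proof}
Let $M(n)$ be the largest such number, and put
$\vartheta=\limsup_nn^{-1}\log M(n)$. Take $n$ along a sequence attaining the
upper limit. Choose $g$ uniformly from an extremal family, and let $\omega'$ be a
fixed word representing $g$, followed by a fixed infinite sequence. Let $\omega$
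be one fixed value of $\omega'$.

Then (H1) is trivial. Since $g$ and $\xi'_{0,n}$ determine each other up to $O(1)$
choices, $H(\xi'_{0,n})=\vartheta n+o(n)$, which gives (H2). By
Lemma~\ref{lem:T}, (H3) holds with $\cT=\cM_D$ and any $\beta\in(s_0,1)$. So
$H(\Delta_{0,n})=o(n)$. But $\Delta_{0,n}$ and $v'_n$ determine $\xi'_{0,n}$, so
$\vartheta=0$.
\end{proof}

\subsection{Overlaps are exponentially rare}
Let $\omega$ have at least two cuts. We say that $\omega'$ \texttt{splits} from
$\omega$ unless $\omega'$ also has two cuts and $(g_0',g_1')=(g_0,g_1)$.

\begin{theorem}\label{thm:rare}
In each of the following cases there are $C,c>0$ such that the assertion holds for
all $r>0$.
\begin{enumerate}
\item[(a)] Let $s(\bp)<1$ and $\nu=\nu_\bp$. Consider a measure on
$\Sigma\times\Sigma$ whose marginals are both at most $\nu$. The pairs for which
$\omega'$ splits from $\omega$ and $|\Pi\omega-\Pi\omega'|\le r$ have mass at most
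$Cr^c$.
\item[(b)] Let $s_0<1$. Choose a word representing each element of a finite subset
of $\cR$ that contains $[\la\la\lb]$ and $[\la\lb\lb]$. Let $\nu$ be the law of an
infinite concatenation of these words, chosen independently with fixed positive
probabilities. Then
$$\nu\bigl\{\omega:|\Pi\omega-\Pi\omega'|\le r
\text{ for some $\omega'$ that splits from $\omega$}\bigr\}\le Cr^c .$$
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose not. Then for infinitely many $n$ there is a random pair in which
$\omega'$ splits from $\omega$, $|\Pi\omega-\Pi\omega'|\le2^{-n}$, and the law of
$\omega$ is at most $2^{o(n)}\nu$. In case (a), the law of $\omega'$ satisfies the
same bound. In case (b), take for $\omega'$ the lexicographically least choice.

\smallskip
\emph{Step 1: Proposition~\ref{prop:rigid} applies with $\vartheta=0$.}
Condition (H2) is trivial. Under $\nu$, the variables $\xi_{0,a}$ and $\xi_{a,n}$
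are conditionally independent given a state with $n^{O(1)}$ values. The state is
$v_a$, together with the current word and the position in it in case (b). The law
of $\omega$ has relative entropy $o(n)$ with respect to $\nu$, so (H1) follows.

In case (b), (H3) holds with $\cT=\cM_D$, by Lemma~\ref{lem:T} and
Proposition~\ref{prop:AWSC}. In case (a), let $C_1$ be a large constant, and let
$\cT$ consist of the $g\in\cM_D$ with
$$p(g)\geq2^{-(s+\eps/4)D},\qquad
\mu\bigl(B(f_g(0),C_12^{-D})\bigr)\le2^{-(s-\eps/4)D}.$$
By \eqref{eq:decomp}, for small $\eps$ and large $D$ this set satisfies the two
counting bounds of (H3), with $\beta=(1+s)/2$.

By \eqref{eq:dim} and Lemma~\ref{lem:return}(b), for large $D$ the following has
$\nu$-probability at least $1-\eps/2$: every prefix with structure in $\cM_D$ has
structure in $\cT$. So under $\nu$, each of the $\ell$ pieces in (H3) lies in
$\cT$ with conditional probability at least $1-\eps/2$, given the earlier letters.
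By Azuma's inequality, more than $\eps\ell$ of them lie outside $\cT$ with
probability $2^{-c'\ell}$ at most, for some $c'>0$. The law of $\omega'$ is at
most $2^{o(n)}\nu$, so (H3) follows.

Thus $H(\Delta_{0,n})=o(n)$. Some value $\Delta$ of $\Delta_{0,n}$ therefore has
probability $2^{-o(n)}$. The $\omega$ occurring in pairs with this value form a
set $\Omega$ with $\nu(\Omega)\geq2^{-o(n)}$. Let $S$ be the set of exponents
occurring in $\Delta$. It contains at most two points of each degree.

\smallskip
\emph{Step 2: a random path rarely meets $S$.}
Let $C_2$ be such that $k_n\le C_2n$ for every sequence. Say that $g_j$
\emph{meets} $S$ if $v(\omega|_k)\in S$ for some $k$ with
$|\Gamma_{j-1}|\le k\le|\Gamma_j|$. Fix $\eps>0$. We claim that, outside a set of
exponentially small $\nu$-measure, uniformly in $S$,
\begin{equation}\label{eq:path}
\max_{0\le j\le C_2n}|g_j|\le\eps n,\qquad
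\sum_{1\le j\le C_2n,\ g_j\text{ meets }S}|g_j|\le\eps n .
\end{equation}

The lengths have exponential tails. This gives the first bound. It also gives a
constant $B$ such that the $g_j$ longer than $B$ contribute at most $\eps n/2$ to
the sum, outside a set of exponentially small measure. If a shorter $g_j$ meets
$S$, then $v(\Gamma_{j-1})$ lies in the $B$-neighbourhood $S^+$ of $S$. This set
has $O_B(1)$ points of each degree.

Consider $l$ consecutive return words. Condition on which of them belong to
$\{[\la\la\lb],[\la\lb\lb]\}$, and on the values of the others. Their total length
is then fixed, while the number of letters $\la$ is a shifted binomial variable.
Hence
$$\sup_v\Prob\bigl(v+v(g_1\cdots g_l)\in S^+\bigr)\to0\qquad(l\to\infty),$$
uniformly in $S$. Fix $l$ for which this is less than $\eps/(4BC_2)$. Azuma's
inequality, applied along each residue class of $j$ modulo $l$, proves the claim.

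\smallskip
\emph{Step 3: $\Delta$ has few terms.}
For large $n$, some $\omega\in\Omega$ satisfies \eqref{eq:path}. Let $\omega'$ be
a partner giving $\Delta$. Put $w=\omega_{0,n}$ and $w'=\omega'_{0,n}$, so that
$\Delta=Q_{w'}-Q_w$.

Suppose that $k$ is an interior block boundary of $w$ and $v(w|_k)\notin S$. The
corresponding term of $Q_w$ has cancelled, so $v(w'|_k)=v(w|_k)$. If this happens
at both ends of a block of $w$, then $w'$ has the same letter counts as $w$
between the two ends. These letters are all of one class, so $\Delta$ has no term
with degree in that range.

By \eqref{eq:path}, the remaining blocks of $w$ have total length $O(\eps n)$. In
particular, only $O(\eps n)$ letters of $w$ follow its last cancelled boundary.
The same is true of $w'$, because $\lambda_w$ and $\lambda_{w'}$ are comparable.
Hence $\#S=O(\eps n)$.

Restricting $Q_w$ and $Q_{w'}$ to $S$ shows that $\Delta\in\cP_x(\cC_t)$ with
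$x=O(\eps\log(1/\eps))n$. Since $\omega'$ splits from $\omega$, the polynomial
$\Delta$ has a term of degree at most $|g_0g_1|\le2\eps n$. The Diophantine
condition now gives
$$|\Delta(\lambda)|\geq2^{-O(\eps\log(1/\eps))n}.$$
But $\Delta(\lambda)=O(2^{-n})$ by \eqref{eq:past}. For small $\eps$ this is a
contradiction.
\end{proof}

\section{Fluctuations around the dimension}\label{sec:main}

Let $s<1$, let $\omega$ have law $\nu_\bp$, and put $x=\Pi\omega$. Let $j(n)$ be
the least $j\geq1$ with $\lambda_{\Gamma_j}\le2^{-n}$. A family of random
variables has \texttt{uniformly exponential tails} if there are $C,c>0$ such that
each exceeds $y$ in absolute value with probability at most $C2^{-cy}$, for all
$y\geq0$.

The lengths $|g_{j(n)}|$ have this property. Indeed, if $j(n)\geq2$ and
$|g_{j(n)}|=l$, then $\lambda_{\Gamma_{j(n)-1}}$ lies in
$(2^{-n},2^{-n}\lambda_{\min}^{-l}]$. This interval contains $O(l)$ of the numbers
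$\lambda_{\Gamma_j}$, so the probability is $O(l)\Prob(|g_1|=l)$.

\begin{proposition}\label{prop:compare}
The variables $\log\mu(B(x,2^{-n}))-\log p(\Gamma_{j(n)})$ have uniformly
exponential tails.
\end{proposition}

\begin{proof}
Fix an integer $b\geq0$ with $2^b>\operatorname{diam}A$. Since
$\mu\geq p(g)f_g\mu$ for every $g$,
\begin{equation}\label{eq:lower}
\mu(B(x,2^{-n}))\geq p(\Gamma_{j(n+b)}).
\end{equation}

Given $\omega$, choose $\omega'$ according to $\nu_\bp$ conditioned on
$|\Pi\omega'-x|<2^{-n}$. The density of the law of $\omega'$, at a sequence coding
the point $x'$, is
$$\int_{B(x',2^{-n})}\frac{d\mu(x)}{\mu(B(x,2^{-n}))}\le2 .$$
The bound holds because each half of $B(x',2^{-n})$ lies in the ball of radius
$2^{-n}$ about any of its points.

Let $0\le y\le n$. We estimate the probability that $g_i'\neq g_i$ for some
$i\le j(n-y)$. By Theorem~\ref{thm:rare}(a), $\omega'$ splits from $\omega$ with
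probability $O(2^{-cn})$. If it does not split, the first disagreement has index
$k+1$, where $k\geq1$ and $\lambda_{\Gamma_k}>2^{y-n}$.

Fix $k$ and the common value $\Gamma$ of $\Gamma_k$ and $\Gamma_k'$, and delete
this prefix from both sequences. The resulting measure on pairs has marginals at
most $2p(\Gamma)\nu_\bp$. It is carried by split pairs whose projections are at
distance at most $2^{-n}/\lambda_\Gamma$. So its mass is
$O(p(\Gamma)(2^{-n}/\lambda_\Gamma)^c)$. By Lemma~\ref{lem:return}(a), the sum
over $k$ and $\Gamma$ is at most a constant times
$$\E\sum_{k:\,\lambda_{\Gamma_k}>2^{y-n}}
\bigl(2^{-n}/\lambda_{\Gamma_k}\bigr)^c=O(2^{-cy}).$$

By Markov's inequality, outside a set of $\omega$ of measure $O(2^{-cy})$, the
conditional probability of agreement up to $j(n-y)$ is at least $1/2$. For these
$\omega$,
\begin{equation}\label{eq:upper}
\mu(B(x,2^{-n}))\le2\,p(\Gamma_{j(n-y)}).
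\end{equation}
The logarithms of the bounds \eqref{eq:lower} and \eqref{eq:upper} differ from
$\log p(\Gamma_{j(n)})$ by $O(1+y+|g_{j(n+b)}|)$. For $y>n$, use the bound
$\mu\le1$ in place of \eqref{eq:upper}; the difference is then always
$O(y+|g_0|+|g_1|+|g_{j(n+b)}|)$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
$$W_j=\sum_{i=1}^j\bigl(\log p(g_i)-s\log\lambda_{g_i}\bigr).$$
By Lemma~\ref{lem:return}, this is a centred random walk whose steps have
exponential tails. We have $\log\lambda_{\Gamma_{j(n)}}=-n+O(|g_0|+|g_{j(n)}|)$.
So Proposition~\ref{prop:compare} gives
$$\log\mu(B(x,2^{-n}))+sn=W_{j(n)}+E_n,$$
where the $E_n$ have uniformly exponential tails. In particular,
$\sup_n\E|E_n|<\infty$, and $E_n=O(\log n)$ almost surely.

The index $j(n)$ is a bounded stopping time, so $\E W_{j(n)}=0$. This proves (i),
because $H(\mu,\cD_n)=-\E\log\mu(B(x,2^{-n}))+O(1)$.

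Almost surely $j(n)/n\to1/\E(-\log\lambda_{g_1})$. Anscombe's central limit
theorem for randomly stopped sums \cite[Chapter 1]{Gut} gives (ii), with variance
$\varsigma^2$. The sequence $j(n)$ has bounded gaps, and the $j$th step of the
walk is almost surely $O(\log j)$. So the Hartman--Wintner law of the iterated
logarithm gives (iii). The last assertion is Lemma~\ref{lem:return}(c).
\end{proof}

\section{The multifractal spectrum}\label{sec:multi}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
By Lemma~\ref{lem:T}, $T(q)\le q\log p(g)/\log\lambda_g$ for all $g\in\cR$ and
$q\in\R$. So all these ratios lie in $[\alpha_-,\alpha_+]$, and
Lemma~\ref{lem:return}(c) gives $\alpha_-<\alpha_+$.

\smallskip
\emph{Upper bounds.}
For $x\in A$, let $g_n(x)$ have the largest weight among the $g\in\cM_n$ for which
$f_g(A)$ meets $B(x,2^{-n})$. By \eqref{eq:decomp} and
Proposition~\ref{prop:AWSC}, uniformly in $x$,
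\begin{equation}\label{eq:max}
2^{-o(n)}\mu(B(x,2^{-n}))\le p(g_n(x))\le\mu(B(x,O(2^{-n}))).
\end{equation}
If $d_\mu(x)=\alpha$, then $p(g_n(x))=2^{-\alpha n+o(n)}$. By Lemma~\ref{lem:T},
for every $q\in\R$ the number of $g\in\cM_n$ with $|\log p(g)+\alpha n|\le\eps n$
is at most $2^{(\alpha q-T(q)+|q|\eps)n+o(n)}$. Each point of $K_\mu(\alpha)$ is
within $O(2^{-n})$ of one of the corresponding points $f_g(0)$, for all large $n$.
Hence $\dim_PK_\mu(\alpha)\le T^*(\alpha)$, and the level set is empty when
$T^*(\alpha)<0$. This includes every $\alpha\notin[\alpha_-,\alpha_+]$.

Let $\Theta(q,r)$ be the supremum in the definition of $\tau_\mu(q)$. We claim
that
\begin{equation}\label{eq:Theta}
\Theta(q,r)\le r^{T(q)-o(1)} .
\end{equation}
For $q\geq0$, use \eqref{eq:max} with $2^{-n}$ comparable to $r$; each $g$ serves
$O(1)$ disjoint balls. For $q<0$, each ball contains a set $f_g(A)$ with
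$g\in\cM_n$ and $2^{-n}$ comparable to $r$, and so has mass at least $p(g)$.
Disjoint balls give different $g$. In both cases Lemma~\ref{lem:T} proves
\eqref{eq:Theta}.

\smallskip
\emph{Lower bound for the level sets.}
Fix $\alpha\in(\alpha_-,\alpha_+)$. Let $\cR_k$ be finite sets increasing to
$\cR$, each containing $[\la\la\lb]$ and $[\la\lb\lb]$. Define analytic concave
functions $T_k$ by
$$\sum_{g\in\cR_k}p(g)^q\lambda_g^{-T_k(q)}=1 .$$
By Lemma~\ref{lem:T}, $T_k$ decreases to $T$. By concavity the convergence is
locally uniform. Since $\alpha q-T(q)\to\infty$ as $q\to\pm\infty$, for large $k$
the convex function $\alpha q-T_k(q)$ attains its minimum at some $q_k$, and the
minima tend to $T^*(\alpha)$.

Fix such a $k$. Let $\nu$ be as in Theorem~\ref{thm:rare}(b), with probabilities
$\pi(g)=p(g)^{q_k}\lambda_g^{-T_k(q_k)}$ on $\cR_k$. The equation
$T_k'(q_k)=\alpha$ says that
\begin{equation}\label{eq:ratios}
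\frac{\sum\pi(g)\log p(g)}{\sum\pi(g)\log\lambda_g}=\alpha,\qquad\text{hence}\qquad
\frac{\sum\pi(g)\log\pi(g)}{\sum\pi(g)\log\lambda_g}=\alpha q_k-T_k(q_k).
\end{equation}

For $\omega$ with law $\nu$ and $j\geq0$, let $\delta_j$ be the infimum of the
distances from $\Pi\sigma^{|\Gamma_j|}\omega$ to the projections of the sequences
that split from $\sigma^{|\Gamma_j|}\omega$. By Theorem~\ref{thm:rare}(b) and the
Borel--Cantelli lemma, there is $C$ such that almost surely every $\delta_j$ is
positive and $\delta_j\geq j^{-C}$ for large $j$.

Put $x=\Pi\omega$ and $r_j=\lambda_{\Gamma_j}j^{-C}$. For large $j$ we have
$r_j\le\lambda_{\Gamma_i}\delta_i$ for all $i<j$. So every sequence coding a point
of $B(x,r_j)$ has the same $g_0,\dots,g_j$ as $\omega$. Therefore
$$\mu(B(x,r_j))\le p(g_1)\cdots p(g_j),\qquad
\Pi\nu(B(x,r_j))\le\pi(g_1)\cdots\pi(g_j).$$
The reverse inequalities hold for balls of radius
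$2\lambda_{\Gamma_j}\operatorname{diam}A$. By \eqref{eq:ratios} and the law of
large numbers, almost surely $d_\mu(x)=\alpha$ and
$d_{\Pi\nu}(x)=\alpha q_k-T_k(q_k)$. Thus
$\dim_HK_\mu(\alpha)\geq\alpha q_k-T_k(q_k)$. Letting $k\to\infty$ gives
$\dim_HK_\mu(\alpha)\geq T^*(\alpha)$.

\smallskip
\emph{The $L^q$-spectrum.}
Let $\bar\tau(q)=\limsup_{r\to0}\log\Theta(q,r)/\log r$, and fix $\eps>0$. The set
$K_\mu(\alpha)$ is a countable union of sets on which
$r^{\alpha+\eps}\le\mu(B(x,r))\le r^{\alpha-\eps}$ for all $r$ below a fixed
threshold. For such $r$, a disjoint family of balls of radius $r$ centred in one
of these sets has at most $r^{-\alpha q-\eps|q|}\Theta(q,r)$ members. Hence
$\dim_HK_\mu(\alpha)\le\alpha q-\bar\tau(q)$. By the previous step and Legendre
duality,
$$\bar\tau(q)\le\inf_{\alpha_-<\alpha<\alpha_+}\bigl(\alpha q-T^*(\alpha)\bigr)=T(q).$$
Together with \eqref{eq:Theta}, this shows that the limit $\tau_\mu(q)$ exists and
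equals $T(q)$.
\end{proof}

\end{document}
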